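\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Le}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of increasing stability for a multi-frequency\\ inverse random source problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the increasing stability estimates of Wang, Xu and Zhao for the Helmholtz equation with a microlocally isotropic Gaussian source in two and three dimensions. Near-field and far-field data are both reduced to one function of one variable, the expected power spectrum of the source along a fixed direction. Plancherel's theorem shows that this function is entire of exponential type, and one application of the maximum modulus principle bounds it beyond the measured band. No estimate of the Green function, expansion of the covariance kernel or bound for a harmonic measure is needed. The argument also gives a smaller logarithmic term.
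\end{abstract}

\noindent\textbf{Key words.} increasing stability, inverse random source problem, maximum modulus principle.

\noindent\textbf{AMS subject classifications.} 35R30, 35R60, 78A46.

\section{Introduction}

In an inverse source problem one looks for an emitter of waves from measurements taken at a distance, as in medical imaging or antenna design. A single frequency does not determine a general source. A band of frequencies does, and the recovery becomes more stable as the band widens \cite{BLT,CIL}.

When the source is random, the unknown is one of its statistics. For white noise we refer to \cite{BCL} for reconstruction and to \cite{LL,MH} for stability. A wider class of models, going back to \cite{LPS}, consists of Gaussian fields whose covariance is a pseudo-differential operator with principal symbol $h(x)|\xi|^{-m}$. Uniqueness of $h$ was studied in \cite{LLW1}, and increasing stability was established by Wang, Xu and Zhao \cite[Theorems 4.1 and 5.1]{WXZ}. Their method was later carried over to a biharmonic equation \cite{WXZ2}. Li, Liang and Wang \cite{LLW2} obtained a Lipschitz-type estimate at a single frequency. That frequency must exceed a threshold of order $1/\|h\|_{L^1}$, so their result does not cover a band prescribed in advance.

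Our purpose is to prove the two theorems of \cite{WXZ} in a simpler way. The model is
\begin{equation}\label{helm}
\Delta u+k^2u=f\quad\text{in }\mathbb R^d,\qquad
\lim_{r=|x|\to\infty}r^{\frac{d-1}2}(\partial_ru-iku)=0,
\end{equation}
where $d=2,3$ and $k>0$. The random source $f$ is supported in a bounded domain $D$ with $\overline D\subset B_R=\{|x|<R\}$. One wants to estimate $h$ by correlations of the field for $0<k\le K$, measured on $\partial B_R$ or at infinity.

The proof in \cite{WXZ} continues each of four boundary correlations to complex $k$. For this it estimates the Green function at complex wavenumbers, separately for $d=2$ and $d=3$, and determines the singularity of the covariance kernel in three ranges of $m$. It then applies a continuation lemma for a sector from \cite{CIL}, following \cite{ZZ}. We continue only the \emph{sum} of the four correlations, for one pair of opposite directions. This sum is $S(k)=\Ex|\hat f(k\theta)|^2$, in which the Green function no longer appears. Its growth is controlled by the $L^1$ norm of the covariance kernel, which Plancherel's theorem bounds at once. Since $S$ is entire, the maximum modulus principle on an annulus can replace the lemma for the sector.

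Several ingredients are borrowed. The identities relating the data, $\hat f$ and the symbol are those of \cite{WXZ}. The use of $h\ge0$ and opposite directions to obtain $\|h\|_{L^1}$ appears in \cite[Section 3]{LLW2}. Lemma \ref{le:cont} is a case of Hadamard's three circles theorem composed with the Joukowski map, and we include its proof. This change of variable is standard in extrapolation \cite{DT,IN}, and our extrapolation range has the form of the one in \cite[Section 2]{IN} with $\tau=1/2$. The passage from $L^1$ to $L^2$ is the usual proof of Nash's inequality \cite{Nash}. Our contribution is the reduction of the theorems to these elementary steps.

Section \ref{pre} fixes the model of the source, and Section \ref{direct} records two formulas for the radiated field. Near-field data are treated in Section \ref{near} and far-field data in Section \ref{far}. Section \ref{concl} concludes the paper. Unless stated otherwise, the constant implied by $\lesssim$ depends only on $d$, $m$ and the Sobolev index $s$.

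\section{Preliminaries}\label{pre}

We use the conventions
\[
\hat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)\dd x,\qquad
\|\phi\|_{H^s}^2=(2\pi)^{-d}\int(1+|\xi|^2)^s|\hat\phi(\xi)|^2\dd\xi .
\]
Let $f$ be a random real distribution such that $\langle f,\phi\rangle$ is a centered Gaussian variable for each real test function $\phi$. Pairings are extended bilinearly to complex functions. The covariance operator $C_f$ and its Schwartz kernel $K_f$ are given by
\begin{equation}\label{cov}
\Ex[\langle f,\phi\rangle\langle f,\psi\rangle]
=\langle C_f\psi,\phi\rangle=\langle K_f,\phi\otimes\psi\rangle .
\end{equation}

\begin{Def}
The field $f$ is \emph{microlocally isotropic of order $m$} in $D$ if $\operatorname{supp}f\subset\subset D$ almost surely and $C_f$ is a classical pseudo-differential operator whose symbol $c(x,\xi)$ has principal part $h(x)|\xi|^{-m}$, with $0\le h\in C_0^\infty(D)$. We call $h$ the micro-correlation strength.
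\end{Def}

For such a field we have, in the sense of distributions,
\begin{equation}\label{kernel}
K_f(x,y)=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi}c(x,\xi)\dd\xi .
\end{equation}
By \eqref{cov}, $K_f$ is supported in $\overline D\times\overline D$. Hence $c(x,\cdot)=0$ for $x\notin\overline D$, and in \eqref{cov} we may take any $\phi,\psi$ that are smooth near $\overline D$.

\section{Direct problem}\label{direct}

We need the field only away from the source, so the regularity theory of \cite[Section 3]{WXZ} is neither used nor reproved. The solution of \eqref{helm} is $u=-\Phi_k*f$, where $\Phi_k$ is the outgoing fundamental solution. Outside $\overline D$ it is the smooth function $u(x)=-\langle f,\Phi_k(x-\cdot)\rangle$. Its far-field pattern is
\begin{equation}\label{uinf}
u^\infty(\theta,k)=-C_d\,k^{\frac{d-3}2}\hat f(k\theta),\qquad\theta\in\mathbb S^{d-1},
\end{equation}
with $C_2=e^{i\pi/4}/\sqrt{8\pi}$ and $C_3=1/(4\pi)$; see \cite{LLW1}. With $\nu$ the outer normal of $\partial B_R$, put
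\[
X_1(k,\theta)=\int_{\partial B_R}\partial_\nu u\,e^{-ik\theta\cdot x}\dd s(x),\qquad
X_2(k,\theta)=\int_{\partial B_R}ik(\theta\cdot\nu)\,u\,e^{-ik\theta\cdot x}\dd s(x).
\]
Green's formula gives
\begin{equation}\label{green}
\hat f(k\theta)=X_1(k,\theta)+X_2(k,\theta).
\end{equation}
To justify this for a distribution $f$, take $\chi\in C_0^\infty(B_R)$ equal to $1$ near $\overline D$, and write $f=(\Delta+k^2)(\chi u)+(\Delta+k^2)((1-\chi)u)$. Both terms are supported in $B_R$. The first annihilates $e^{-ik\theta\cdot x}$, because $\chi u$ has compact support. The classical formula applies to the second, because $(1-\chi)u$ is smooth.

By \eqref{cov}, the second moments of $u$ and $\partial_\nu u$ are bounded on $\partial B_R$. Expectations therefore commute with the surface integrals below.

\section{Inverse problem using near-field data}\label{near}

The hypothesis and the data are those of \cite{WXZ}.

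\medskip
\noindent\emph{Assumption (A). The source $f$ is microlocally isotropic of order $m>d-1$ in $D$, and there is $M>0$ such that, for all $x\in D$,}
\begin{itemize}
\item[(i)] $|h(x)|\le M$;
\item[(ii)] $|c(x,\xi)|\le M(1+|\xi|)^{-m}$ \emph{for} $\xi\in\mathbb R^d$;
\item[(iii)] $\big|c(x,\xi)-h(x)|\xi|^{-m}\big|\le M|\xi|^{-m-1}$ \emph{for} $|\xi|\ge1$.
\end{itemize}
These bounds extend to $\overline D$ by continuity. The size of the data is
\[
\epsilon^2=\sup_{0<k\le K,\ \theta_1,\theta_2\in\mathbb S^{d-1}}\ \sum_{j,l=1}^2
\big|\Ex[X_j(k,\theta_1)X_l(k,\theta_2)]\big|^2 .
\]
The four expectations are the integrals of boundary correlations denoted by $I_1,\dots,I_4$ in \cite{WXZ}.

Fix any direction $\theta\in\mathbb S^{d-1}$ and set
\[
S(k)=\Ex|\hat f(k\theta)|^2=\Ex[\hat f(k\theta)\hat f(-k\theta)].
\]
By \eqref{green}, $S(k)$ is the sum of the four expectations for $(\theta_1,\theta_2)=(\theta,-\theta)$. Thus
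\begin{equation}\label{small}
S(k)\le2\epsilon,\qquad0<k\le K.
\end{equation}
This is all that we use about the data. The first lemma connects $S$ with $h$.

\begin{Le}\label{le:S}
Under Assumption (A), $S$ extends to an entire function, and
\begin{align}
|S(z)|&\lesssim MR^{3d/2}e^{2R|\Im z|},&&z\in\mathbb C,\label{growth}\\
\|h\|_{L^1}&\le k^mS(k)+M|B_R|/k,&&k\ge1.\label{mass}
\end{align}
\end{Le}

\begin{proof}
Since $2m>2d-2\ge d$, condition (ii) shows that $c\in L^2(\mathbb R^{2d})$. By \eqref{kernel} and Plancherel's theorem, $K_f\in L^2(\mathbb R^{2d})$. The Cauchy--Schwarz inequality on $B_R\times B_R$ then gives
\[
\|K_f\|_{L^1}\le|B_R|\,\|K_f\|_{L^2}=(2\pi)^{-d/2}|B_R|\,\|c\|_{L^2}\lesssim MR^{3d/2}.
\]
By \eqref{cov}, for real $z$,
\[
S(z)=\int_{B_R}\int_{B_R}K_f(x,y)e^{-iz\theta\cdot(x-y)}\dd y\dd x .
\]
The right-hand side is entire and satisfies \eqref{growth}. For $z=k$ real, Fourier inversion in \eqref{kernel} shows that the inner integral equals $c(x,k\theta)$ for almost every $x$. Hence (iii) gives $|k^mS(k)-\int h|\le M|B_R|/k$ for $k\ge1$. As $h\ge0$, this proves \eqref{mass}.
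\end{proof}

The second lemma carries \eqref{small} beyond the measured band.

\begin{Le}\label{le:cont}
Let $F$ be entire, with $|F(z)|\le Ne^{2R|\Im z|}$ on $\mathbb C$ and $|F|\le\delta$ on $[K/2,K]$. Then
\[
|F(k)|^2\le\delta Ne^{16Rk^2/K},\qquad k>K.
\]
\end{Le}

\begin{proof}
Put $z(w)=\frac K8(6+w+w^{-1})$ and $g(w)=F(z(w))$ for $w\ne0$. Choose $r>1$ with $z(r)=k$, so that $r\le8k/K$. On $|w|=1$ we have $z(w)\in[K/2,K]$, and so $|g|\le\delta$. On $|w|=r^2$ we have $|\Im z(w)|\le Kr^2/8\le8k^2/K$, and so $|g|\le Ne^{16Rk^2/K}$. The map $w\mapsto r^2/w$ exchanges these two circles. Hence $|g(w)g(r^2/w)|\le\delta Ne^{16Rk^2/K}$ on both of them, and also between them by the maximum modulus principle. Take $w=r$.
\end{proof}

We can now prove the main result. Estimate \eqref{stab} is \cite[Theorem 4.1]{WXZ}. Its last term is read as $0$ when $\epsilon=0$ and as $+\infty$ when $\epsilon=1$.

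\begin{Thm}\label{thm:near}
Suppose that Assumption (A) holds and that $\|h\|_{H^s}\le Q$ for some $s>0$. Let $K>0$ and $E=|\log\epsilon|$. Then
\begin{equation}\label{stab}
\|h\|_{L^2(D)}^2\lesssim K^{2m+\frac{2d}{d+2s}}\epsilon^2
+(R+1)^{2d+\frac23}\frac{Q^2+M^2}{K^{\frac{8s}{3(2s+d)}}E^{\frac s{2s+d}}},
\end{equation}
with a constant depending only on $d,m,s,M,Q$. If $\epsilon\le1\le M$, the constant depends only on $d,m,s$, and we have the stronger estimate
\begin{equation}\label{strong}
\|h\|_{L^2(D)}^2\lesssim K^{2m+\frac{2d}{d+2s}}\epsilon^2
+\big(Q^2+(R+1)^{2d}M^2\big)\Big(1+K^2+\frac{KE}{R+1}\Big)^{-\frac{2s}{2s+d}}.
\end{equation}
\end{Thm}

\begin{proof}
Write $\sigma=\frac s{2s+d}$ and $p=2m+\frac{2d}{d+2s}=2m+2-4\sigma$. Assume first that $0<\epsilon\le1\le M$, and set
\[
V=M(R+1)^d,\qquad b=16R+1,\qquad A=\max\big\{1,\,K,\,\sqrt{KE/b}\big\}.
\]

\emph{Case 1: $A=1$.} Condition (i) gives $\|h\|_{L^1}\lesssim V/A$.

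\emph{Case 2: $A=K>1$.} Inequalities \eqref{mass} and \eqref{small} give $\|h\|_{L^1}\lesssim K^m\epsilon+V/A$.

\emph{Case 3: $A>\max\{1,K\}$.} Let $t=A^2/K=E/b$. Then $\epsilon e^{bt}=1$. Also $A<t$, so $A^{2m+2}\lesssim e^t$. By \eqref{small}, \eqref{growth} and Lemma \ref{le:cont},
\begin{equation}\label{case3}
A^{2m+2}S(A)^2\lesssim e^t\,\epsilon\,MR^{3d/2}e^{16Rt}=MR^{3d/2}\le V^2 .
\end{equation}
Hence \eqref{mass} with $k=A$ gives $\|h\|_{L^1}\lesssim V/A$.

Now split $\int|\hat h|^2$ at $|\xi|=A^{2/(d+2s)}$. Use $|\hat h|\le\|h\|_{L^1}$ inside this sphere and $\|h\|_{H^s}\le Q$ outside it. In all three cases we obtain
\begin{equation}\label{nash}
\|h\|_{L^2}^2\lesssim A^{2-4\sigma}\|h\|_{L^1}^2+Q^2A^{-4\sigma}
\lesssim K^p\epsilon^2+(Q^2+V^2)A^{-4\sigma}.
\end{equation}
This is \eqref{strong}. It implies \eqref{stab}, because
\[
A^4\ge A^{5/3}A^2\ge K^{8/3}E/b\qquad\text{and}\qquad b^\sigma\lesssim(R+1)^{1/2}.
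\]

It remains to consider the other values of $\epsilon$ and $M$. If $\epsilon=0$, then \eqref{small} holds with any positive number in place of $\epsilon$, and we let this number tend to $0$. If $\epsilon\le1$ and $M<1$, we replace $M$ by $1$, which costs a factor at most $M^{-2}$ in \eqref{stab}. Finally, let $\epsilon=e^E>1$. If $K^{8/3}E\le1$, the last term of \eqref{stab} is at least $Q^2\ge\|h\|_{L^2}^2$. Otherwise $K^p\epsilon^2\ge E^{-3p/8}e^{2E}\gtrsim1$, and so $\|h\|_{L^2}^2\le Q^2\lesssim Q^2K^p\epsilon^2$.
\end{proof}

The first terms of \eqref{stab} and \eqref{strong} are the same. In the second term of \eqref{strong}, the exponent of $E$ is twice that in \eqref{stab}.

\begin{Rem}
The constant is left unspecified in \cite{WXZ}, where the proof assumes $\epsilon<e^{-1}$. Without a normalization such as $M\ge1$, it cannot be independent of the a priori bounds. Indeed, replacing $f$ by $\sqrt\lambda f$ multiplies $h,\epsilon,M,Q$ by $\lambda$. With a uniform constant, dividing \eqref{stab} by $\lambda^2$ and letting $\lambda\to0$ would remove its last term. Letting $K\to0$ would then force $h=0$ for every source with finite data.
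\end{Rem}

\begin{Rem}
The sign of $h$ is only a convenience, and the proof also compares two sources $f_1,f_2$ that satisfy the hypotheses with the same $m,M,Q$. Let $h$, $c$ and $K_f$ now denote the differences of the corresponding objects, and define $\epsilon$ by the differences of the four expectations. Given $|\xi|\le2A$, write $\xi=A(\theta_1+\theta_2)$ with $\theta_1,\theta_2\in\mathbb S^{d-1}$, and replace $S$ by
\[
F(z)=\iint K_f(x,y)e^{-iz(\theta_1\cdot x+\theta_2\cdot y)}\dd y\dd x .
\]
Then $|F|$ satisfies \eqref{small} and \eqref{growth}. Moreover $F(A)=\int e^{-ix\cdot\xi}c(x,-A\theta_2)\dd x$, so that $|\hat h(\xi)|\le A^m|F(A)|+2M|B_R|/A$. Cases 1--3 thus bound $\sup_{|\xi|\le2A}|\hat h(\xi)|$ in place of $\|h\|_{L^1}$. Since $A^{2/(d+2s)}\le2A$, this suffices for \eqref{nash}.
\end{Rem}

\section{Inverse problem using far-field data}\label{far}

The far-field data of \cite{WXZ} have size
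\[
\tilde\epsilon=\sup_{0<k\le K,\ 0<\eta<1,\ \hat x\in\mathbb S^{d-1}}
k^{m+3-d}\Big|\Ex\big[u^\infty(\hat x,(1+\eta)k)\,\overline{u^\infty(\hat x,k)}\big]\Big| .
\]
They control the same function $S$. By \eqref{uinf} and \eqref{cov}, the expression under the supremum at $\hat x=\theta$ equals
\[
|C_d|^2(1+\eta)^{\frac{d-3}2}k^m\Big|\iint K_f(x,y)e^{-ik\theta\cdot((1+\eta)x-y)}\dd y\dd x\Big| .
\]
Since $K_f\in L^1$, we may let $\eta\to0$ and obtain
\begin{equation}\label{smallfar}
k^mS(k)\lesssim\tilde\epsilon,\qquad0<k\le K.
\end{equation}

\begin{Thm}\label{thm:far}
Under the hypotheses of Theorem \ref{thm:near}, and with $E=|\log\tilde\epsilon|$,
\begin{equation}\label{farstab}
\|h\|_{L^2(D)}^2\lesssim K^{\frac{2d}{d+2s}}\tilde\epsilon^2
+(R+1)^{2d+\frac23}\frac{Q^2+M^2}{K^{\frac{8s}{3(2s+d)}}E^{\frac s{2s+d}}}.
\end{equation}
The constant depends only on $d,m,s,M,Q$, and only on $d,m,s$ if $\tilde\epsilon\le1\le M$.
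\end{Thm}

\begin{proof}
In the proof of Theorem \ref{thm:near}, replace $\epsilon$ by $\tilde\epsilon$ and \eqref{small} by \eqref{smallfar}. Case 1 is unchanged. Case 2 now gives $\|h\|_{L^1}\lesssim\tilde\epsilon+V/A$. In Case 3, Lemma \ref{le:cont} applies with $\delta\lesssim K^{-m}\tilde\epsilon$. The extra factor $K^{-m}$ does not affect \eqref{case3}, since
\[
A^{2m+2}K^{-m}=A^2t^m\le t^{m+2}\lesssim e^t .
\]
Thus \eqref{nash} holds with $p=\frac{2d}{d+2s}$. The rest of that proof uses only $p>0$.
\end{proof}

Here $R$ is any radius with $\overline D\subset B_R$, so the factor $(R+1)^{2d+2/3}$ may be taken to depend only on $D$. Absorbing it into the constant gives \cite[Theorem 5.1]{WXZ}.

\section{Conclusion}\label{concl}

Both stability theorems of \cite{WXZ} follow from three properties of the expected power spectrum $S$. It is small on the measured band, it is entire of exponential type, and $k^mS(k)$ approximates $\|h\|_{L^1}$ with error $O(1/k)$. The reduction to $S$ relies on plane waves solving the homogeneous equation. It is natural to ask how much of it survives in an inhomogeneous medium, where scattering resonances may obstruct an entire continuation.

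\begin{thebibliography}{99}

\bibitem{BCL} G. Bao, C. Chen and P. Li, \emph{Inverse random source scattering problems in several dimensions}, SIAM/ASA J. Uncertain. Quantif., 4 (2016), pp.~1263--1287.

\bibitem{BLT} G. Bao, J. Lin and F. Triki, \emph{A multi-frequency inverse source problem}, J. Differential Equations, 249 (2010), pp.~3443--3465.

\bibitem{CIL} J. Cheng, V. Isakov and S. Lu, \emph{Increasing stability in the inverse source problem with many frequencies}, J. Differential Equations, 260 (2016), pp.~4786--4804.

\bibitem{DT} L. Demanet and A. Townsend, \emph{Stable extrapolation of analytic functions}, arXiv:1605.09601, 2016.

\bibitem{IN} M. Isaev and R. G. Novikov, \emph{H\"older-logarithmic stability in Fourier synthesis}, arXiv:2005.01414, 2020.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta and E. Saksman, \emph{Inverse scattering problem for a two dimensional random potential}, Comm. Math. Phys., 279 (2008), pp.~669--703.

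\bibitem{LLW1} J. Li, P. Li and X. Wang, \emph{Inverse source problems for the stochastic wave equations: far-field patterns}, SIAM J. Appl. Math., 82 (2022), pp.~1113--1134.

\bibitem{LL} P. Li and Y. Liang, \emph{Stability for inverse source problems of the stochastic Helmholtz equation with a white noise}, arXiv:2307.06544, 2023.

\bibitem{LLW2} P. Li, Y. Liang and X. Wang, \emph{Stability estimates of inverse random source problems for the wave equations by using correlation-based data}, arXiv:2410.07938, 2024.

\bibitem{MH} P. Mickan and T. Hohage, \emph{H\"older-logarithmic stability and convergence rates for an inverse random source problem}, arXiv:2602.20822, 2026.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958), pp.~931--954.

\bibitem{WXZ} T. Wang, X. Xu and Y. Zhao, \emph{Stability for a multi-frequency inverse random source problem}, arXiv:2403.13212, 2024.

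\bibitem{WXZ2} T. Wang, X. Xu and Y. Zhao, \emph{Stability for an inverse random source problem of the biharmonic Schr\"odinger equation}, arXiv:2412.16836, 2024.

\bibitem{ZZ} J. Zhai and Y. Zhao, \emph{Increasing stability estimates for the inverse potential scattering problems}, preprint, 2023.

\end{thebibliography}
\end{document}
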